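# Soft SUSY breaking terms from gaugino condensation: optimal bounds on gaugino masses and phenomenological viability

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the dilaton auxiliary field, and hence the tree-level gaugino mass $M_0$, in heterotic orbifolds with Green–Schwarz mixing. The bounds hold at every local minimum with zero or negative energy, for any number of moduli and any chiral sector used to cancel the cosmological constant. Let $A_k\sim2\log(M_P/m_{3/2})$ measure the steepness of the condensates. At leading order, $M_0/m_{3/2}$ is at most $|J|/A_1A_2$ for two condensates and $(|J|^2/A_1A_2A_3)^{1/3}$ for three. Here $J$ is an explicit quantity, of one-loop size in the standard models. Both bounds are optimal, coefficients included, and for four condensates there need be no suppression. For any number of condensates we find the least cancellation among them that unsuppressed gaugino masses require. It is given by a Chebyshev polynomial. We also replace the numerical fits of de Carlos, Casas and Muñoz for gaugino and scalar masses by closed formulae.

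## 1 Introduction

Several gaugino condensates can fix the dilaton $S$ and the moduli $T_i$ of a heterotic orbifold while breaking supersymmetry (SUSY) at a low scale [2–4]. De Carlos, Casas and Muñoz [1] computed the resulting soft terms and concluded that gauginos are much lighter than squarks and sleptons. Their result rests on a numerical minimization with one overall modulus. The minimum has negative energy, which was set to zero by hand.

Later work added the one-loop anomaly terms, with the auxiliary fields as inputs [5–7], and estimated the dilaton auxiliary field in particular models with zero vacuum energy [8–10]. Stability also constrains this field. The curvature bounds of [13] are independent of the superpotential and of order $m_{3/2}$. The theorems of [14] exclude de Sitter vacua when an auxiliary field vanishes. Closest to our work, Casas [11] and Brustein and de Alwis [12] argued that SUSY breaking along a direction with a steep superpotential requires tuning of its derivatives, up to the third. We take this idea from them. We are not aware of a quantitative bound that holds with arbitrary additional fields and Green–Schwarz mixing.

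We prove such bounds here and show that they cannot be improved. For the superpotentials of [1], and for their products with any function of further fields, typical parameters give

$$
\frac{M_0}{m_{3/2}}<9\times10^{-4}\ \ \text{(two condensates)},\qquad \frac{M_0}{m_{3/2}}<0.04\ \ \text{(three condensates)}.
$$

With four condensates the ratio can take any value between 0 and 1. The hierarchy of [1] is therefore a theorem for up to three condensates and is false in general beyond that.

Section 2 sets up the soft terms. Section 3 proves the bounds and their optimality, and applies them to the model of [1]. Section 4 treats experimental and naturalness constraints, including an arbitrary number of condensates. Section 5 contains the conclusions.

## 2 General form of the soft terms

In Planck units we consider

$$
K=-\log Y+\hat K(z,\bar z),\qquad Y=S+\bar S+\Delta(z,\bar z),\qquad W=\sum_{k=1}^N C_k(z)\,e^{-a_kS}. \tag{1}
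$$

The $z^i$ are all the other hidden fields. The function $\Delta$ is real, $\hat K$ has a positive metric, the $C_k$ are arbitrary holomorphic functions, and the $a_k>0$ are distinct. A *vacuum* means a local minimum of the $F$-term potential $V$ with $W\neq0$ and $V\le0$. The constants in our bounds are rounded upwards, so they also cover a positive $V$ of the observed size.

The orbifolds of [1] take this form in terms of the modular invariant dilaton (see e.g. [14]), defined by $S_{\rm old}=S+\sum_i(\delta_i^{GS}/4\pi^2)\log\eta^2(T_i)$. With $t_i=T_i+\bar T_i$ and Kac–Moody level one,

$$
\begin{aligned}
&\hat K=-\sum_i\log t_i,\qquad \Delta=\sum_i\frac{\delta_i^{GS}}{4\pi^2}\log\big(t_i|\eta(T_i)|^4\big),\\
&W=U(S)\prod_i\eta(T_i)^{-2},\qquad f_a=S+\sum_i\frac{b_a'^{\,i}}{8\pi^2}\log\eta^2(T_i).
\end{aligned} \tag{2}
$$

Here $U$ is a sum of exponentials, $b_a'^{\,i}=C(G_a)-\sum_\alpha T(R^a_\alpha)(1+2n^i_\alpha)$, and the $n_\alpha^i$ are modular weights.

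*Auxiliary fields:*

The metric following from (1) is

$$
ds^2=Y^{-2}|dS+\Delta_idz^i|^2+(\hat K_{i\bar j}-\Delta_{i\bar j}/Y)\,dz^id\bar z^j .
$$

At a given point choose linear coordinates such that $\hat K_{i\bar j}=\delta_{ij}$ and $-\Delta_{i\bar j}/Y=d_i\delta_{ij}$. Put $h_i=1+d_i$ and $E_i=1-1/h_i$. We use the scalar product $(v,v')=\sum_i\bar v_iv'_i/h_i$ and its norm $\|v\|$. Define

$$
\begin{aligned}
&\omega_n=\frac{Y^n\partial_S^nW}{W},\qquad \beta_i=\frac{\Delta_i}{Y},\qquad \chi_i=\frac{W_i}{W}+\hat K_i-\beta_i\omega_1,\\
&s=\omega_1-1,\qquad P=\|\chi\|^2,\qquad \gamma=(\beta,\chi),\qquad \xi=s-\gamma .
\end{aligned} \tag{3}
$$

The metric is diagonal in the frame $Y\partial_S$, $\partial_i-\Delta_i\partial_S$. Taking $W$ real and positive at the point, we obtain

$$
V=m_{3/2}^2\big(|s|^2+P-3\big),\qquad F^i=-m_{3/2}\frac{\bar\chi_i}{h_i},\qquad F^S=-m_{3/2}Y\bar\xi . \tag{4}
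$$

The tree-level gaugino mass at the string scale is thus $M_0=|F^S|/Y=|\xi|\,m_{3/2}$.

Two numbers describe how the other fields couple to the dilaton. The first is

$$
\epsilon=\max\big(\|\beta\|,\ \max_i|E_i|\big),
$$

the size of the Green–Schwarz mixing. In (2), $d_i=\delta_i^{GS}/4\pi^2Y$, so the benchmark of [1] ($\delta_i^{GS}=15$, $Y\simeq4$) has $\epsilon<0.1$. The second is

$$
Z=\max\big(\|\zeta\|,\|\nu\|^{1/2}\big),\qquad \zeta_i=\frac{YW_{iS}-\omega_1W_i}{W},\qquad \nu_i=\frac{Y^2W_{iSS}-\omega_2W_i}{W}.
$$

It vanishes whenever $W=U(S)\hat W(z)$, and in particular for (2).

*Scalar and gaugino masses:*

For these formulae only, we take $V=0$, the functions $f_a$ of (2) and the matter metric $\prod_it_i^{n_\alpha^i}$. We also suppose that $K$ is as in (2) up to terms at least quadratic in the remaining hidden fields, whose expectation values vanish. Put

$$
u_i=-1-2t_i\frac{\eta'(T_i)}{\eta(T_i)},\qquad \varphi_i=\frac{\chi_i}{h_i},\qquad\text{so that}\qquad F^{T_i}=-m_{3/2}t_i\bar\varphi_i .
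$$

The standard supergravity formula [15] gives

$$
m_\alpha^2=m_{3/2}^2\Big(1+\sum_in_\alpha^i|\varphi_i|^2\Big). \tag{5}
$$

The gaugino mass is $\frac12g_a^2F^I\partial_If_a$ plus the anomaly term [5]

$$
-\frac{g_a^2}{16\pi^2}\Big[(3T_G-T_R)m_{3/2}+(T_G-T_R)K_IF^I+2\sum_\alpha T(R_\alpha)F^I\partial_I\log K_{\alpha\bar\alpha}\Big],
$$

where $T_G=C(G_a)$ and $T_R=\sum_\alpha T(R_\alpha)$. Inserting (4), we find

$$
\begin{aligned}
M_a&=g_a^2m_{3/2}\Big[-\frac Y2\bar\xi+\frac{B_a}{16\pi^2}\Big],\\
B_a&=T_R-3T_G+\sum_ib_a'^{\,i}u_i\bar\varphi_i+(T_R-T_G)\bar s .
\end{aligned} \tag{6}
$$

The only term without a loop factor is the one in $\xi$. We now bound it.

## 3 SUSY breaking by gaugino condensation

*Variation of the dilaton:*

We hold the $z^i$ at their vacuum values and vary only $S$. This gives necessary conditions for a minimum, however the other fields are stabilized.

Write $S=S_0+Y_0\sigma$, $y=1+\sigma+\bar\sigma$ and $\Omega(\sigma)=W/W_0$, where the subscript 0 denotes the vacuum value. Extend $\chi_i$ to the holomorphic function $\chi_i(\sigma)=(W_i+\hat K_iW-\Delta_iW_S)/W_0$. Then ${\cal F}=V/\langle m_{3/2}^2\rangle$ is exactly

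$$
{\cal F}=y|\Omega'|^2-\Omega'\bar\Omega-\bar\Omega'\Omega-\frac{2|\Omega|^2}{y}+\sum_i\frac{|\chi_i|^2}{y+d_i}. \tag{7}
$$

At $\sigma=0$ we have $\Omega^{(n)}=\omega_n$ and

$$
\chi'=\omega_1\chi-(\omega_2-\omega_1^2)\beta+\zeta,\qquad \chi''=\omega_2\chi-(\omega_3-\omega_1\omega_2)\beta+\nu .
$$

It is convenient to introduce

$$
\psi=\chi'-\chi/h=(s+E)\chi-(\omega_2-\omega_1^2)\beta+\zeta .
$$

With $\partial=\partial/\partial\sigma$, differentiation of (7) gives

$$
\begin{aligned}
\partial{\cal F}&=\omega_2\bar s-2s+(\chi,\psi),\\
\partial^2{\cal F}&=\omega_3\bar s+\omega_2(\bar s-1)+4s+(\chi,\chi'')-2(\chi/h,\psi),
\end{aligned}
$$

and

$$
\partial\bar\partial{\cal F}=|\omega_2|^2-2|s|^2-2+\|\psi\|^2+\|\chi/h\|^2 . \tag{8}
$$

Substituting $\psi$ and $\chi''$ in the first two,

$$
\partial{\cal F}=\omega_2\bar\xi+(P-2)\xi+J, \tag{9}
$$

$$
\partial^2{\cal F}=\omega_3\bar\xi+\omega_2(\bar s-1+P+\omega_1\bar\gamma)+4s+(\chi,\nu)-2(\chi/h,\psi), \tag{10}
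$$

where

$$
J=\omega_1^2\bar\gamma+(P-2)\gamma+(\chi,E\chi)+(\chi,\zeta). \tag{11}
$$

The quantity $J$ is the force that the other SUSY breaking fields exert on the dilaton. In both (9) and (10), the highest derivative of $W$ multiplies precisely $\bar\xi$. A minimum requires $\partial{\cal F}=0$ and $|\partial^2{\cal F}|\le\partial\bar\partial{\cal F}$.

**Lemma.** *In a vacuum with $\epsilon\le1/5$ one has $|\omega_1|\le1+\sqrt3$ and $|J|\le12\epsilon+2Z$. If $\xi\ne0$, then with $\rho=1+\|\beta\|^2$,*

$$
|\omega_2|\le2+\frac{|J|}{|\xi|},\qquad |\xi||\omega_3|\le\rho\Big(8+2Z+\frac{|J|}{|\xi|}\Big)^2 . \tag{12}
$$

*Proof.* The condition $V\le0$ reads $|s|^2+P\le3$. It implies

$$
|s|\le\sqrt3,\quad |P-2|\le2,\quad |s|\sqrt P\le\tfrac32,\quad |s|^2\sqrt P\le2,\quad |P-2|\sqrt P\le\sqrt3 .
$$

This gives the bound on $\omega_1$. Since $|\gamma|\le\epsilon\sqrt P$,

$$
|J|\le\epsilon\big[(1+|s|)^2\sqrt P+|P-2|\sqrt P+P\big]+\sqrt3Z\le(8+2\sqrt3)\epsilon+\sqrt3Z .
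$$

The first inequality in (12) follows from $\partial{\cal F}=0$.

For the second, put $w=|\omega_2|$. We have

$$
\|\psi\|\le\|\beta\|w+\frac32+\frac{\sqrt3}5+\frac{(1+\sqrt3)^2}5+Z\le\|\beta\|w+3.35+Z,
$$

and $\|\chi/h\|\le6\sqrt3/5<2.1$. Treating $P\le1$ and $P\ge1$ separately shows that $|s|+|P-1|\le1+\sqrt3$. Hence

$$
|\bar s-1+P+\omega_1\bar\gamma|\le1+\sqrt3+\tfrac15\big(\sqrt3+\tfrac32\big)<3.4 .
$$

Insert these estimates in $|\partial^2{\cal F}|\le\partial\bar\partial{\cal F}$, using (8) and (10):

$$
\begin{aligned}
|\xi||\omega_3|&\le w^2+3.4w+(\|\psi\|+2.1)^2+4.84+\sqrt3Z^2\\
&\le\rho w^2+(5.6+0.4Z)w+35+11Z+3Z^2\\
&\le\rho\,(w+6+2Z)^2 .
\end{aligned}
$$

The bound on $w$ completes the proof. ∎

*Bounds on the gaugino mass:*

Put $A_k=a_kY$, $A=\min_kA_k$ and $e=\sum_kA_k$. We count only the terms of $W$ that are nonzero in the vacuum. The others affect $\chi$, $\zeta$ and $\nu$, but not the $\omega_n$. A pure $SU(n)$ condensate has $a_k=8\pi^2/n$, so $A_k>40$ for $n\le7$ and $Y=4$. A single condensate has $\omega_1=-A$, and the Lemma then excludes any vacuum.

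**Theorem 1.** *Consider a vacuum of (1) with $\epsilon\le1/5$. The following bounds hold whenever the number $R$ appearing in them is positive.*

*(a) For two condensates,*

$$
|\xi|\le\frac{|J|}{R},\qquad R=A_1A_2\Big(1-\frac6A\Big). \tag{13}
$$

*(b) For three condensates, either $\xi=0$ or*

$$
R|\xi|\le e|J|+\rho\Big(8+2Z+\frac{|J|}{|\xi|}\Big)^2,\qquad R=A_1A_2A_3\Big(1-\frac9A\Big). \tag{14}
$$

*Consequently,*

$$
|\xi|\le\Big(\frac{\rho|J|^2}{R}\Big)^{1/3}+\frac{e|J|+\rho(8+2Z)\big[8+2Z+2(|J|R)^{1/3}\big]}{R}. \tag{15}
$$

*(c) Suppose that $W$ also contains an $S$-independent term $C_0(z)$. With one condensate, (13) holds with $R=A_1|\omega_1|-2$. With two condensates, (14) and (15) hold with $R=A_1A_2|\omega_1|-2e$.*

*Proof.* Assume $\xi\neq0$. At fixed $z$, the operator $\prod_k(\partial_S+a_k)$ annihilates $W$.

(a) This gives $\omega_2=-A_1A_2-e\,\omega_1$. Since $R>0$ means $A>6$,

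$$
|\omega_2|-2\ge A_1A_2\Big(1-\frac{2(1+\sqrt3)}A-\frac2{A^2}\Big)\ge R .
$$

Now use (12).

(b) Let $e_2$ and $e_3$ be the second and third elementary symmetric functions of the $A_k$. Then $\omega_3=-e_3-e_2\omega_1-e\,\omega_2$, with $e_2\le3e_3/A$ and $e\le3e_3/A^2$. Using the first inequality in (12) and $A>9$,

$$
|\xi||\omega_3|\ge|\xi|\,e_3\Big(1-\frac{3(1+\sqrt3)}A-\frac6{A^2}\Big)-e|J|\ge R|\xi|-e|J| .
$$

The second inequality in (12) gives (14).

If $|\xi|\le\xi_0=(\rho|J|^2/R)^{1/3}$, then (15) is trivial. Otherwise $\rho|J|^2/|\xi|^2\le R\xi_0$ and $|J|/|\xi|\le(|J|R)^{1/3}$. Expanding the square in (14) then gives (15).

(c) The operator acquires a further factor $\partial_S$. The relations become $\omega_2=-A_1\omega_1$ and $\omega_3=-A_1A_2\omega_1-e\,\omega_2$, and the same steps apply. ∎

For bounded $J$ and $Z$, and fixed ratios of the $A_k$, the last term of (15) is $O(A^{-2})$. When $Z=0$ the force $J$ is of order $\epsilon$, so

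$$
\frac{M_0}{m_{3/2}}=O\Big(\frac{\epsilon}{A^2}\Big)\ \ (N=2),\qquad \frac{M_0}{m_{3/2}}=O\Big(\frac{\epsilon^{2/3}}{A}+\frac1{A^3}\Big)\ \ (N=3).
$$

For a numerical illustration take $Z=0$, $\epsilon\le0.1$ and $A\ge40$, so that $|J|\le1.2$. For two condensates $R\ge1360$. For three, $R\ge49600$ and $e/R<2.5\times10^{-3}$, and (14) fails for every $|\xi|\ge0.04$. Thus

$$
|\xi|<9\times10^{-4}\ \ (N=2),\qquad |\xi|<0.04\ \ (N=3). \tag{16}
$$

Part (c) covers superpotentials of the mirage type. It is empty only near $\omega_1=0$, where $W$ is nearly stationary in $S$. As a check, take $W=W_0+\mu^2X+Ce^{-aS}$ near $X=0$, with $\Delta=0$ and $V=0$. Then $J=-\omega_1P$, and (9) gives $|\xi|\simeq3/A$, in agreement with the scaling found in [10].

*Optimality:*

**Theorem 2.** *Fix $0<\epsilon\le1/5$ and the ratios of the $A_k$. The class (1) contains strict local minima with $V=0$, $Z=0$ and $\rho=1$ of each of the following kinds.*

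*(a) $N=2$, with $|\xi|A_1A_2/|J|\to1$ as $A\to\infty$.*

*(b) $N=3$, with $|\xi|^3A_1A_2A_3/|J|^2\to\tau$ as $A\to\infty$, for any prescribed $0<\tau<1$.*

*(c) $N=4$, with any prescribed $\xi\in(0,1)$, for every $A$. This also holds for $\epsilon=0$.*

*Conversely, if $\epsilon=Z=V=0$, every vacuum has $|\xi|\le1$, for any $N$.*

*Proof.* We add one field $X$, stabilized by a quartic Kähler term as in [16]:

$$
\begin{aligned}
&\hat K=-\sum_i\log t_i+|X|^2-\lambda|X|^4,\qquad \Delta=-D|X|^2,\\
&W=U(S)\,e^{pX+qX^2/2}\prod_i\eta(T_i)^{-2}.
\end{aligned}
$$

The potential is $V=m_{3/2}^2\big[{\cal V}(S,X)+\sum_i|u_i|^2\big]$. At $T_i=e^{i\pi/6}$ the $Z_3$ symmetry gives $u_i=\partial_{T_i}u_i=0$, while $\partial_{\bar T_i}u_i=1/t_i$. So $|u_i|^2$ has a nondegenerate zero there. It remains to produce a nondegenerate minimum of $\cal V$ with value zero.

Take $X=0$ and a real $s\in(0,1)$. Choose $D$ so that $d=D/Y$ satisfies $d/(1+d)=\epsilon$. Then $\beta=0$, $\xi=s$ and $J=\epsilon P$. The choice $p^2=(1+d)(3-s^2)$ gives $P=3-s^2$, so $V=0$.

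Near $X=0$ we have $\chi_X=p+qX+(1+d\omega_1)\bar X+\dots$. The choice $q=-(1+d\omega_1)$ therefore gives $\partial_XV=0$. By (9), stationarity in $S$ reads

$$
\omega_2=s^2-1-\epsilon P/s . \tag{17}
$$

The parameter $\lambda$ enters the second-order expansion of $V$ only through the term $4\lambda m_{3/2}^2P|X|^2/(1+d)$. For large $\lambda$, the full Hessian is thus positive whenever its $S$ block is. Equations (8), (10) and (17) give

$$
\begin{aligned}
\partial\bar\partial{\cal F}&=2(1-s^2)+2\epsilon P\Big(\frac1s-1\Big)+\epsilon^2P\Big(2+\frac P{s^2}\Big)>0,\\
\partial^2{\cal F}&=\omega_3s+O(1+|\omega_2|).
\end{aligned}
$$

Since the Vandermonde matrix is invertible, the $N$ coefficients in $U$ can be chosen to give any values of $m_{3/2},\omega_1,\dots,\omega_{N-1}$.

(a) Combining (17) with $\omega_2=-A_1A_2-e(1+s)$ gives a root $s=(3\epsilon/A_1A_2)(1+O(1/A))$. There $\partial\bar\partial{\cal F}$ is of order $A^4$, while $\partial^2{\cal F}=O(A^2)$.

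(b) Take $s^3=9\tau\epsilon^2/A_1A_2A_3$ and fix $\omega_2=O(A)$ by (17). Then $\omega_3=-A_1A_2A_3(1+O(1/A))$. It follows that $\partial\bar\partial{\cal F}\sim9\epsilon^2/s^2$ and $\partial^2{\cal F}\sim-9\tau\epsilon^2/s^2$. The block is positive for large $A$ because $\tau<1$.

(c) Now $\omega_3$ is free, and we choose it so that $\partial^2{\cal F}=0$.

For the converse, $\epsilon=Z=V=0$ gives $\xi=s$, $J=0$, $P=3-|s|^2$ and $\psi=s\chi$. If $s\neq0$, then (9) gives $|\omega_2|=\big|1-|s|^2\big|$. Equation (8) becomes $\partial\bar\partial{\cal F}=2(1-|s|^2)$, which must be nonnegative. ∎

These examples are effective theories in the class (1). We do not claim to derive them from a specific compactification.

*The original model:*

For (2) we have $\beta_i=-d_iu_i$ and $\chi_i=u_i(1+d_i\omega_1)$. Solving $s=\xi+\gamma$ gives, with three independent moduli and to all orders in $\delta_i^{GS}$,

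$$
s=\frac{\xi-\sum_id_i|u_i|^2}{1+\sum_id_i^2|u_i|^2/h_i},\qquad \varphi_i=u_i(1+E_is). \tag{18}
$$

The equations $\partial V/\partial T_i=0$ involve the condensates only through $Y$ and $\omega_1=1+s$. By (18), the hidden sector therefore enters (5) and (6) only through $m_{3/2}$, $Y$ and $\xi$. For two condensates $\xi$ is negligible by (13). This explains the insensitivity to the hidden sector observed in [1].

For real $T$ one has $u=-1+\pi T/3-8\pi Te^{-2\pi T}+\dots$. At the known minimum $T\simeq1.235$ [3,4], this gives $u^2\simeq0.078$. Equation (5) then reproduces the leading term of the fit in [1],

$$
m_\alpha^2\simeq m_{3/2}^2(1+0.078\,n_\alpha),\qquad n_\alpha=\sum_in_\alpha^i .
$$

Of the terms in $B_a$, only the one in $b_a'^{\,i}$ was included in [1]. It gives

$$
|M_a|\simeq0.078\,\frac{\alpha_a}{4\pi}\,m_{3/2}\Big|\sum_ib_a'^{\,i}\Big| . \tag{19}
$$

For the $Z_3$ and $Z_7$ orbifolds $\sum_ib_a'^{\,i}=2\delta^{GS}$, where $\delta^{GS}=\sum_i\delta_i^{GS}$. Then (19) equals $0.0124\,\delta^{GS}\alpha_am_{3/2}$, to be compared with the fitted coefficient $0.0120$. For the other orbifolds, (6) and (18) replace the 30% estimate of [1].

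The Green–Schwarz coefficient does not appear explicitly in (19). Moduli-dominated benchmarks such as [7] contain a universal gaugino mass proportional to $\delta^{GS}$. A term of this kind arises from (6) if one sets $s=0$. With two condensates, however, the quantity that nearly vanishes is $\xi$, and the term cancels.

## 4 Phenomenological viability

### 4.1 Experimental constraints

Take the parameters leading to (16), with $Y=4$ and $V=0$. Assume minimal observable matter with $-1\le n^i_\alpha\le0$. Assume also $|u_i|^2,|\varphi_i|^2\le0.08$, which includes the self-dual points and the values found above.

For $SU(3)$ one has $T_G=3$, $T_R=6$ and $|b_3'^{\,i}|\le9$. Also $|s|\le|\xi|+\sqrt3\epsilon<0.22$. Equations (5) and (6) then give $|B_3|<6$, and $m_\alpha>0.87\,m_{3/2}$ at the string scale.

At leading logarithmic order $M_3/g_3^2$ does not run, and $g_3^2\simeq1.05$ in the TeV range. To this accuracy,

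$$
m_{3/2}>23\,|M_3|\ \ (N=2),\qquad m_{3/2}>8\,|M_3|\ \ (N=3). \tag{20}
$$

Gluino searches reach beyond 2 TeV for a light neutralino [17]. For $|M_3|>2$ TeV, (20) requires $m_{3/2}>46$ TeV and $m_{3/2}>16$ TeV respectively. The natural range obtained in [1] ends at $4.2$ TeV. Under the stated assumptions, no choice of up to three condensates brings the spectrum back into that range.

### 4.2 Naturalness constraints

Larger hidden sectors can evade Theorem 1, but only through cancellations. Let $p_k=C_ke^{-a_kS}/W$, so that $\sum_kp_k=1$. In the spirit of [18], define

$$
\Gamma=\sum_k|p_k|=\sum_k\Big|\frac{\partial\log W}{\partial\log C_k}\Big| ,
$$

with the derivatives taken at fixed fields. Suppose that all the $A_k$ lie in $[A_-,A_+]$, and put

$$
x=\frac{A_++A_-}{A_+-A_-},\qquad {\cal T}_2(x)=2x^2-1,\qquad {\cal T}_3(x)=4x^3-3x .
$$

For $n=2,3$, let $r_1,\dots,r_n$ be the zeros of the Chebyshev polynomial ${\cal T}_n$, mapped linearly from $[-1,1]$ to $[A_-,A_+]$.

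**Theorem 3.** *Consider a vacuum with $\epsilon\le1/5$ and any number of condensates. Then (13) holds with*

$$
R=r_1r_2\Big(1-\frac6{A_-}-\frac{\Gamma}{{\cal T}_2(x)}\Big),
$$

*and (14), (15) hold with $e=r_1+r_2+r_3$ and*

$$
R=r_1r_2r_3\Big(1-\frac9{A_-}-\frac{\Gamma}{{\cal T}_3(x)}\Big),
$$

*whenever the respective $R$ is positive. Both thresholds for $\Gamma$ are optimal as $A_-\to\infty$ at fixed $x$.*

*Proof.* On $[A_-,A_+]$, the polynomial $Q(\alpha)=\prod_j(1-\alpha/r_j)$ is a rescaled Chebyshev polynomial with maximum modulus $1/{\cal T}_n(x)$. Hence $\theta=\sum_kp_kQ(A_k)$ obeys $|\theta|\le\Gamma/{\cal T}_n(x)$.

Since $\omega_j=\sum_kp_k(-A_k)^j$, expanding $Q$ gives

$$
\omega_2=-r_1r_2(1-\theta)-(r_1+r_2)\omega_1\qquad(n=2),
$$

$$
\omega_3=-e_3(1-\theta)-e_2\omega_1-e\,\omega_2\qquad(n=3),
$$

where $e,e_2,e_3$ are now formed from the $r_j$. The proof of Theorem 1 applies with $|1-\theta|\ge1-\Gamma/{\cal T}_n(x)$ and $r_j\ge A_-$.

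For optimality, take the vacua of Theorem 2(b) for $n=2$ and those of Theorem 2(c) for $n=3$. Place the $n+1$ numbers $A_k$ at the extremal points of $Q$ in $[A_-,A_+]$, and let $\ell_k$ be the Lagrange polynomials of these points. Then

$$
p_k=\sum_lp_l\,\ell_k(A_l)=\ell_k(0)+\sum_{j=1}^n\frac{(-1)^j}{j!}\,\ell_k^{(j)}(0)\,\omega_j .
$$

In these vacua $\omega_j=o(A^j)$ for $1\le j\le n$, while $\ell_k^{(j)}(0)=O(A^{-j})$. So $p_k\to\ell_k(0)$.

The numbers $\ell_k(0)$ and $Q(A_k)$ alternate in sign together, and $\sum_k\ell_k(0)Q(A_k)=Q(0)=1$. Hence $\Gamma\to\sum_k|\ell_k(0)|={\cal T}_n(x)$. In these vacua $|\xi|$ is of order $1/A$ for $n=2$ and of order one for $n=3$, so neither threshold can be raised. ∎

For example, take $40\le A_k\le60$, $\epsilon\le0.1$ and $Z=0$. Then $x=5$ and ${\cal T}_3(x)=485$. If $M_0\ge0.2\,m_{3/2}$, Theorem 3 gives

$$
\Gamma\ge485\Big[1-\frac9{40}-5\Big(\frac{3\times1.2}{40^2}+\frac{1.01\times14^2}{40^3}\Big)\Big]>360 .
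$$

However many condensates there are, they must cancel to better than one part in 360.

## 5 Summary and conclusions

Stationarity and stability along the dilaton direction suffice to control the tree-level gaugino mass, however the other fields are stabilized. For factorized superpotentials, $M_0/m_{3/2}$ is at most of order $\epsilon/A^2$ with two condensates and $\epsilon^{2/3}/A$, up to $O(A^{-3})$, with three. For general superpotentials the same laws hold with $\epsilon$ replaced by the force (11), provided that $Z$ stays bounded. Stable Minkowski vacua approach the leading coefficients arbitrarily closely. Four condensates can remove the hierarchy, and Theorem 3 gives the least cancellation with which any number of them can do so.

In the model of [1], these results turn the fits for gaugino and scalar masses into closed formulae and account for their independence of the hidden sector.

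The analysis concerns the $F$-term potential of (1). Large non-perturbative corrections to the dilaton Kähler potential, and an anomalous $U(1)$ acting on $S$, lie outside it.
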